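\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{\bf Unbiased Cross-Validation for Correlated Data with Nonlinear Learners and Unknown Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-validation (CV) is biased when held-out observations and future observations are correlated with the training set in different ways. The correction of Rabinowicz and Rosset removes this bias for linear predictors when the covariance is known. We remove both restrictions in Gaussian linear mixed models. With all fixed effects and variance parameters unknown, and under a mild rank condition, an exactly unbiased correction of finite variance exists for weakly differentiable learners. Under a further condition on the folds it exists for all measurable learners of at most exponential growth, including trees and forests. For the unbalanced random intercept model we give a formula that needs two fits per fold and attains the root-$n$ rate uniformly over bounded learners. We also determine, for known covariance, exactly when squared loss and non-analytic losses can be corrected for all bounded learners.
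\end{abstract}

\section{INTRODUCTION}
Flexible learning algorithms are routinely trained on clustered, longitudinal and spatial data. The basic model for such data is
\begin{equation}\label{ri}
y_{j,l}=x_{j,l}^\top\beta+s_j+\epsilon_{j,l},\qquad j=1,\dots,q,\quad l=1,\dots,n_j,
\end{equation}
with independent $s_j\sim N(0,\sigma_s^2)$ and $\epsilon_{j,l}\sim N(0,\sigma^2)$. A held-out observation shares $s_j$ with part of the training set. If future observations carry new random effects, CV credits the learner with information that will not be available.

Rabinowicz and Rosset (2022, Theorem 2.2) computed this bias for squared loss and predictors that are linear in the responses. Their corrected estimator is unbiased when the covariance matrices are given. They leave nonlinear predictors open, and they note that plugging in an estimated covariance can bring the bias back. Yuval and Rosset (2025) expressed the bias of a general learner as a difference of covariances and approximated it by a parametric bootstrap. Randomization methods (Fry and Taylor 2023; Liu et al.\ 2024; Chattopadhyay et al.\ 2026) also accept general learners. Given the covariance, they are unbiased for the error of a learner trained on noisier data.

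This paper shows that exact unbiasedness is possible without linearity, without knowing the variance parameters, and without changing the target. To our knowledge this is the first such result for general unbalanced mixed models. The bias is a sum of terms of the form
\[
(\text{variance parameter})\times\E(\text{derivative of the learner}).
\]
Both factors must be estimated from the same data, and the derivative need not be a function. We deal with the product by solving a system of differential equations. We deal with the derivative by using the held-out fold.

Section \ref{general} presents the main result (Theorem \ref{main}), its limits, and a comparison with other methods. Section \ref{explicit} gives an explicit estimator for model (\ref{ri}), with an error bound.

\section{CV CORRECTION WITH UNKNOWN COVARIANCE}\label{general}
\subsection{K-fold Estimator and Generalization Error}
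All statements are conditional on the covariates and the folds. Let
\[
y\sim N(X\beta,\Sigma_\theta),\qquad \Sigma_\theta=\sum_{r=1}^R\theta_rV_r ,
\]
where $X\in\R^{n\times p}$ has rank $p\ge1$ and the $V_r$ are known symmetric matrices. Both $\beta\in\R^p$ and $\theta\in\Theta$ are unknown, and $\Theta$ is an open set on which $\Sigma_\theta$ is positive definite. This covers linear mixed models (LMM), in which $\Sigma_\theta=ZG_\theta Z^\top+\sigma^2I$, with nested or crossed effects and correlated random slopes.

For an observation $i$, let $F$ be its fold and $S$ the complementary training set. Subscripts $F$ and $S$ select rows. The prediction $\hat y_i=\hat y_i(y_S)$ may depend on the covariates in any way. The future response $y_{te,i}$ is jointly normal with $y_S$ and has the marginal distribution of $y_i$. Its covariance $c_i(\theta)=\Cov(y_S,y_{te,i})$ is a known linear function of $\theta$, which specifies the prediction goal. Put
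\[
d_i(\theta)=\Cov(y_S,y_i)-c_i(\theta)=\sum_{r}\theta_rd_{i,r},
\]
\[
CV=\frac1n\sum_iL(y_i,\hat y_i),\qquad \Err=\frac1n\sum_i\E\,L(y_{te,i},\hat y_i).
\]
With i.i.d.\ covariates and equal folds, the average of $\Err$ over the covariates is the generalization error of Rabinowicz and Rosset.

Until Section \ref{limits} we use the losses of Yuval and Rosset (2025),
\[
L(y,\hat y)=L_1(\hat y)-yL_2(\hat y)+L_3(y),
\]
with integrable terms, and we write $f_i=L_2(\hat y_i)$. For squared loss $f_i=2\hat y_i$. For a randomized learner, $f_i$ is averaged over the random seed.

\subsection{A General Formulation of the Bias}
\begin{definition}
Let $W_\alpha(y)=\prod_j\cosh(\alpha y_j)$. For an integer $k$, $\cE^k$ is the space of distributions $g$ such that $g/W_\alpha$ belongs to the $L^2$ Sobolev space $H^k$ for some $\alpha>0$.
\end{definition}
The space $\cE^0$ consists of the functions with $e^{-\alpha|y|}g\in L^2$ for some $\alpha$. It contains all measurable functions of at most exponential growth, and its members have finite variance under every nondegenerate normal law. The space $\cE^1$ contains all Lipschitz functions. A directional derivative $\partial_u$ maps $\cE^k$ into $\cE^{k-1}$, and multiplication by a polynomial preserves $\cE^k$. If $\phi$ is a normal density, then $W_\alpha\phi$ is a Schwartz function. Hence $\E g=\langle g,\phi\rangle$ is defined for $g\in\cE^k$ even when $k<0$.

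Let $A,B$ be centered and jointly normal with $y_S$, let $u=\Cov(y_S,A)$ and $u'=\Cov(y_S,B)$, and let $\phi$ be the density of $y_S$. Then $\E(A|y_S)=-\partial_u\phi/\phi$ and $\E(AB-\E AB\,|\,y_S)=\partial_u\partial_{u'}\phi/\phi$. This gives the identities of Stein (1981) in weak form: for $g\in\cE^0$,
\begin{equation}\label{stein}
\E[A\,g(y_S)]=\E\,\partial_ug,\qquad \E[(AB-\E AB)\,g(y_S)]=\E\,\partial_u\partial_{u'}g.
\end{equation}
They also hold with $y$ in place of $y_S$. The terms $L_1$ and $L_3$ cancel from the bias, so for $f_i\in\cE^0$,
\begin{equation}\label{bias}
w_{cv}:=\Err-\E\,CV=\frac1n\sum_i\E\,\partial_{d_i(\theta)}f_i
=\frac1n\sum_i\sum_r\theta_r\,\E\,\partial_{d_{i,r}}f_i .
\end{equation}
If $\theta$ is known and $f_i\in\cE^1$, dropping the expectations gives an unbiased correction, whatever the mean of $y$. For a linear predictor and squared loss this is the correction of Rabinowicz and Rosset. Our task is to estimate (\ref{bias}) when $\theta$ is unknown and $f_i$ may be discontinuous.

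\subsection{Criterion for Eliminating the Variance Parameters}
Let $P$ be the orthogonal projection onto the complement of the column space of $X$, and write $\Sigma_t=\sum_rt_rV_r$ for $t\in\C^R$. We use two conditions on the design.
\begin{itemize}
\item[(C1)] For some $\xi\in\R^n$, the vectors $PV_1\xi,\dots,PV_R\xi$ are linearly independent.
\item[(C2)] $\rank(P\Sigma_t)\ge R$ for every nonzero $t\in\C^R$.
\end{itemize}

\begin{theorem}\label{mult}
\begin{enumerate}
\item[(i)] The products $\theta_r\E g$ have unbiased estimators for all $r$ and all $g\in\cE^{R-1}$ if and only if (C1) holds.
\item[(ii)] Under (C2), $\pi(\theta)\E g$ has an unbiased estimator in $\cE^0$ for every polynomial $\pi$ and every $g\in\cE^0$.
\item[(iii)] For every $R$, part (ii) is false if the bound $R$ in (C2) is lowered to $R-1$.
\end{enumerate}
\end{theorem}

In particular, (C2) implies (C1). To prove the theorem, define the $n\times R$ matrix of linear forms
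\[
M(\zeta)=[PV_1\zeta,\dots,PV_R\zeta],\qquad\text{so that }M(\zeta)t=P\Sigma_t\zeta .
\]
The vector $Py$ is centered for every $\beta$. By (\ref{stein}), every vector field $H$ with $n$ components in $\cE^0$ satisfies
\begin{equation}\label{key}
\E\,[y^\top PH]=\sum_r\theta_r\,\E\,\big(M(\partial)^\top H\big)_r ,
\end{equation}
where $(M(\partial)^\top H)_r=\sum_{l,j}(PV_r)_{lj}\,\partial_jH_l$. It therefore suffices to solve $M(\partial)^\top H=(g_1,\dots,g_R)$, a system that involves no unknown parameter.

We solve it either for functions of $y$, with $\ell=n$ variables, or for functions of $y_S$, with $\ell=|S|$ variables. In the second case $\zeta\in\C^\ell$ is extended by zeros outside $S$. Let $\lambda(\zeta)=\min_{t\in\C^R,|t|=1}|M(\zeta)t|$, and let $\eta$ be uniform on the unit ball of $\C^\ell$. We say that $M$ has \emph{order $k$} if for every $b>0$ there is a constant $C_b$ with
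\begin{equation}\label{order}
\E_\eta\log\lambda(\zeta+\eta)\ge-k\log(1+|\zeta|)-C_b\qquad\text{whenever }|\mathrm{Im}\,\zeta|\le b .
\end{equation}
The first lemma adapts the duality proof of the Malgrange--Ehrenpreis theorem (see H\"ormander 1983).

\begin{lemma}\label{solve}
If $M$ has order $k$, then for every $g\in(\cE^k)^R$ there is $H\in(\cE^0)^n$ with $M(\partial)^\top H=g$.
\end{lemma}
\begin{proof}
Choose $\alpha$ with $g/W_\alpha\in H^k$. Let $\varphi\in C_c^\infty(\R^\ell;\R^R)$ and $\psi=M(\partial)\varphi$. Their Fourier transforms are entire, and $|\hat\psi|=|M\hat\varphi|\ge\lambda|\hat\varphi|$. Since $\log|\hat\varphi|$ is subharmonic,
\[
\log|\hat\varphi(\zeta)|\le\E_\eta\log|\hat\psi(\zeta+\eta)|-\E_\eta\log\lambda(\zeta+\eta).
\]
Take $\zeta=\xi+\ii\alpha e$ with $\xi\in\R^\ell$ and $e\in\{-1,1\}^\ell$. By (\ref{order}) and Jensen's inequality,
\[
(1+|\xi|)^{-2k}|\hat\varphi(\zeta)|^2\le C\,\E_\eta|\hat\psi(\zeta+\eta)|^2,
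\]
with $C$ independent of $\xi$ and $\varphi$. Integrating over $\xi$ and using Plancherel's theorem gives
\[
\|\exp(\alpha e^\top y)\varphi\|_{H^{-k}}^2\le C\,\E_\eta\|\exp((\alpha e+\mathrm{Im}\,\eta)^\top y)\psi\|_{L^2}^2\le C\|W_{\alpha+1}\psi\|_{L^2}^2 .
\]
The weight $W_\alpha$ is the average of $\exp(\alpha e^\top y)$ over $e$. Hence
\[
|\langle g,\varphi\rangle|\le\|g/W_\alpha\|_{H^k}\|W_\alpha\varphi\|_{H^{-k}}\le C\|W_{\alpha+1}\psi\|_{L^2}.
\]
So $W_{\alpha+1}\psi\mapsto\langle g,\varphi\rangle$ is a well-defined bounded linear functional on a subspace of $L^2(\R^\ell;\R^n)$. Let $h$ represent it, and put $H=-W_{\alpha+1}h$. Then $\langle M(\partial)^\top H,\varphi\rangle=-\langle H,\psi\rangle=\langle g,\varphi\rangle$ for every $\varphi$.
\end{proof}

\begin{lemma}\label{orders}
\begin{enumerate}
\item[(i)] If $M(\xi)$ has rank $R$ for some $\xi\in\R^\ell$, then $M$ has order $R-1$.
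\item[(ii)] If $\ell=n$ and (C2) holds, then $M$ has order $0$.
\item[(iii)] If $M(\xi)$ has rank $R$ for every nonzero $\xi\in\R^\ell$, then $M$ has order $-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some $R\times R$ minor $Q$ of $M$ is a nonzero homogeneous polynomial of degree $R$, and $\lambda\ge|Q|/\|M\|^{R-1}$. For almost every $\eta$, the polynomial $z\mapsto Q(\zeta+z\eta)$ has leading coefficient $Q(\eta)$. The law of $\eta$ is invariant under multiplication by $z$ with $|z|=1$. Jensen's formula therefore gives $\E_\eta\log|Q(\zeta+\eta)|\ge\E_\eta\log|Q(\eta)|>-\infty$. Since $\|M(\zeta+\eta)\|\le C(1+|\zeta|)$, the claim follows.

(ii) We use a net argument of the kind that is standard for smallest singular values (Rudelson and Vershynin 2009), with constants independent of $\zeta$. By (C2) and compactness, the $R$th singular value of $P\Sigma_t$ is bounded below on $|t|=1$. The orthogonal projections of $\eta$ onto $R$-dimensional complex subspaces have uniformly bounded densities. Thus
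\begin{equation}\label{ball}
\Pr\big(|z+M(\eta)t|\le\varepsilon\big)\le C\varepsilon^{2R}\qquad(|t|=1,\ z\in\C^n,\ \varepsilon>0).
\end{equation}
Fix $\zeta$ and $0<\varepsilon\le1$. Put $\kappa=\sup_{|\eta|\le1}\|M(\eta)\|$, define the norm $\|t\|_*=|t|+|M(\zeta)t|$, and let
\[
\mathcal T=\{t\in\C^R:|t|=1,\ \|t\|_*\le\kappa+2\}.
\]
Let $t_1,\dots,t_J$ be a maximal $\varepsilon$-separated subset of $\mathcal T$ in this norm. The points $(1+l\varepsilon)t_j$, for integers $0\le l\le1/\varepsilon$, are also $\varepsilon$-separated, and they lie in the ball of radius $2(\kappa+2)$. Comparing volumes in $\R^{2R}$ gives $J/\varepsilon\le C\varepsilon^{-2R}$.

If $\lambda(\zeta+\eta)\le\varepsilon$, a minimizing unit vector lies in $\mathcal T$. Then $|M(\zeta+\eta)t_j|\le(2+\kappa)\varepsilon$ for some $j$. By (\ref{ball}), this has probability at most $CJ\varepsilon^{2R}\le C\varepsilon$. Hence $\E_\eta\log\lambda(\zeta+\eta)\ge-C$.

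(iii) A real matrix has the same singular values over $\R$ and $\C$. By compactness and homogeneity, $\lambda(\xi)\ge\delta|\xi|$ on $\R^\ell$ for some $\delta>0$. Since $\lambda$ is Lipschitz, $\lambda(\zeta+\eta)\ge\delta|\zeta|/2$ when $|\mathrm{Im}\,\zeta|\le b$ and $|\zeta|$ is large enough. The remaining $\zeta$ form a bounded set, on which (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Apply the lemmas and (\ref{key}) to the right-hand side that has $g$ in position $r$ and zeros elsewhere. This proves sufficiency in (i), and (ii) follows by iteration.

For necessity we use a differential operator that annihilates the model, in the spirit of Wijsman (1958). Suppose that (C1) fails. Put $v_r(\xi)=-\xi^\top V_r\xi/2$ and $\Psi(\xi)=(X^\top\xi,v(\xi))$. The Jacobian of $\Psi$ has rank less than $p+R$ everywhere, so its components are algebraically dependent. Let $Q(u,v)$ be a nonzero polynomial of least degree with $Q\circ\Psi=0$. Since $X^\top$ is onto, $Q$ involves some $v_r$. By minimality, $(\partial_{v_r}Q)(\Psi(\xi_0))\ne0$ for some $\xi_0\in\R^n$.

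The operator $\mathcal Q=Q(-\ii\partial_\beta,\partial_\theta)$ annihilates
\[
\chi_\xi(\beta,\theta)=\E\exp(\ii\xi^\top y)=\exp\big(\ii\beta^\top X^\top\xi+\theta^\top v(\xi)\big)
\]
for every $\xi$. By Fourier inversion it annihilates the density of $y$. It then annihilates the expectation of every statistic that is integrable throughout the model. Differentiation under the integral is valid because, near $(\beta,\theta)$, each derivative of the density is dominated by a multiple of the density at $(\beta,(1+\varepsilon)\theta)$. On the other hand,
\[
\mathcal Q(\theta_r\chi_{\xi_0})=(\partial_{v_r}Q)(\Psi(\xi_0))\,\chi_{\xi_0}\ne0 .
\]
So $\theta_r\E g$ has no unbiased estimator for at least one of $g=\cos(\xi_0^\top y)$ and $g=\sin(\xi_0^\top y)$.

For (iii) with $R=1$, take $X=I$. For $R\ge2$, take $p=R(R-1)$, $n=p+R-1$, and
\[
X=\begin{pmatrix}I_p\\0\end{pmatrix},\qquad V_r=\begin{pmatrix}2I&B_r^\top\\B_r&2I\end{pmatrix},\qquad B_r=e_r^\top\otimes I_{R-1},
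\]
where $e_r$ is the $r$th unit vector of $\R^R$. Then $P\Sigma_t$ contains the block $t^\top\otimes I_{R-1}$, so it has rank $R-1$ for $t\neq0$. But $\rank P=R-1$, so (C1) fails.
\end{proof}

\subsection{CV Correction}
\begin{theorem}\label{main}
Suppose that, for each observation $i$, one of the following holds.
\begin{enumerate}
\item[(a)] $f_i\in\cE^R$ and (C1) holds.
\item[(b)] $f_i\in\cE^1$ and (C2) holds.
\item[(c)] $f_i\in\cE^0$, and $P\Sigma_t\xi\ne0$ for all nonzero $t\in\R^R$ and all nonzero $\xi\in\R^n$ supported on $S$.
\item[(d)] $f_i\in\cE^0$, and the model is an LMM satisfying (C2). In addition, $\nu:=|F|-\rank[X_F,Z_F]\ge5$, and each $d_{i,r}$ equals $(b_r)_S$ for some $b_r\in\R^n$ orthogonal to the columns of $[X,Z]$.
\end{enumerate}
Then there is a statistic $\hat w\in\cE^0$, which does not depend on $(\beta,\theta)$, such that
\[
\E\,(CV+\hat w)=\Err\quad\text{and}\quad\Var(\hat w)<\infty\qquad\text{for all }\beta\in\R^p,\ \theta\in\Theta .
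\]
\end{theorem}
\begin{proof}
By (\ref{bias}), it suffices to estimate $\sum_r\theta_r\E\,\partial_{d_{i,r}}f_i$ for each $i$. Put $g_r=\partial_{d_{i,r}}f_i$. In cases (a) and (b), $g_r$ lies in $\cE^{R-1}$ and $\cE^0$ respectively, as a function of $y$. In case (c) it lies in $\cE^{-1}$, as a distribution in the variable $y_S$. The three parts of Lemma \ref{orders} give exactly these orders. Lemma \ref{solve} provides $H$, and $y^\top PH$ is the required estimator by (\ref{key}).

In case (d), let $\mathcal N$ be the $\nu$-dimensional space of vectors supported on $F$ and orthogonal to $[X,Z]$. Let $\RSS$ be the squared norm of the projection of $y$ on $\mathcal N$. We may assume $b_r\perp\mathcal N$, since subtracting the projection on $\mathcal N$ does not change $(b_r)_S$. Every $b\perp[X,Z]$ satisfies $\Sigma_\theta b=\sigma^2b$. Therefore $\RSS\sim\sigma^2\chi^2_\nu$ is independent of $(y_S,b_r^\top y)$, and $b_r^\top y$ is centered with $\Cov(y_S,b_r^\top y)=\sigma^2d_{i,r}$. Define
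\[
\tilde g_r=\frac{\nu-2}{\RSS}\,(b_r^\top y)\,f_i(y_S).
\]
By (\ref{stein}), $\E\tilde g_r=\E\,\partial_{d_{i,r}}f_i$. Also $\tilde g_r\in\cE^0$, because $(b_r^\top y)f_i$ depends only on the projection of $y$ on $\mathcal N^\perp$, and $|x|^{-4}$ is locally integrable on $\R^\nu$. Now apply Theorem \ref{mult}(ii) to each $\tilde g_r$.
\end{proof}

\subsubsection{Interpretation of the Conditions}
Cases (a) and (b) allow any folds, including leave-one-out. Cases (c) and (d) allow discontinuous learners.

Condition (C2) is a requirement on degrees of freedom. Suppose that $V_r=Z_rZ_r^\top$, with $Z_R=I$. Then (C2) holds if each $Z_r$ adds at least $R$ to the rank of $[X,Z_1,\dots,Z_{r-1}]$. To see this, take the last $r$ with $t_r\neq0$, and let $P'$ project onto the orthogonal complement of those columns. Then $P'P\Sigma_t=t_rP'Z_rZ_r^\top$ has rank at least $R$. In model (\ref{ri}), two degrees of freedom between clusters and two within clusters are enough.

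The vectors $b_r$ in (d) exist for every prediction goal if $\rank[X_F,Z_F]=\rank[X,Z]$. In model (\ref{ri}) with new random effects, less is needed. There $d_i=\sigma_s^2u$, where $u$ indicates the $n_{j,S}$ training points in the cluster of $i$. The vector $u-n_{j,S}e_i$ is orthogonal to $Z$. It can be made orthogonal to $X$, by adding a within-cluster contrast supported on $F$, whenever the within-cluster covariate differences in $F$ span those of the whole sample.

Case (c) needs no replication within clusters. For fixed nonzero $(t,\xi)$, the equation $P\Sigma_t\xi=0$ imposes $n-p$ independent linear conditions on $(V_1,\dots,V_R)$. Up to scaling, the pairs $(t,\xi)$ form a manifold of dimension $R+|S|-2$. Hence (c) holds for almost every $(V_1,\dots,V_R)$ once $|F|\ge p+R-1$.

\subsubsection{Other Prediction Goals}
Rabinowicz and Rosset also leave open the case in which the test point has a different marginal distribution, as in extrapolation. Let $y_{te}$ be jointly normal with $y_S$, with mean $x_{te}^\top\beta$ for an arbitrary given $x_{te}$. Let its variance $v(\theta)$ and its covariance $c(\theta)$ with $y_S$ be linear in $\theta$. Choose $h$ with $X^\top h=x_{te}$, and put $d(\theta)=(\Sigma_\theta h)_S-c(\theta)$. By (\ref{stein}),
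\[
\E(y_{te}-\hat y)^2=\E(h^\top y-\hat y)^2+\big[v(\theta)-h^\top\Sigma_\theta h\big]+2\,\E\,\partial_{d(\theta)}\hat y .
\]
Each of (a)--(d) implies (C1), so the bracket is estimable by Theorem \ref{mult} with $g=1$. The last term is handled as above. Thus, for squared loss, Theorem \ref{main} extends to these goals. In cases (a) and (b) we may even take $S=\{1,\dots,n\}$, which gives an unbiased estimator of the error of the model trained on all the data.

\subsection{Limits of Unbiased Correction}\label{limits}
One would like a correction for every fold, every loss and every distribution. None of these extensions is possible, even when the covariance is known.

Fix $i$ and a known $\theta$, and drop them from the notation. Assume that $(y_S,y_{te})$ is nondegenerate, and that $L$ is measurable with at most exponential growth. Call $L$ \emph{correctable} if, for every bounded measurable $\hat y$, the error $\E L(y_{te},\hat y(y_S))$ has an estimator that is unbiased for all $\beta$. Randomization makes no difference here, since it can be averaged out. Put $v=\Var(y_{te})$ and
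\[
v^*=\min\{a^\top\Sigma a:\ X^\top a=x_i,\ (\Sigma a)_S=c\},\qquad\min\emptyset=\infty .
\]

\begin{theorem}\label{converse}
\begin{enumerate}
\item[(i)] Squared loss is correctable if and only if $v^*<\infty$.
\item[(ii)] Suppose that some difference $\Delta=L(\cdot,t_1)-L(\cdot,t_0)$ is not almost everywhere equal to a real analytic function, as for the absolute, Huber and quantile losses. Then $L$ is correctable if and only if $v^*\le v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a$ attain the minimum. For squared loss, $(a^\top y-\hat y)^2+v-v^*$ is unbiased. If $v^*\le v$, add independent $N(0,v-v^*)$ noise to $a^\top y$. The result has the same joint law with $y_S$ as $y_{te}$ does, so it can be substituted into any loss. This device is familiar from the comparison of linear normal experiments (Hansen and Torgersen 1974).

Conversely, suppose that $v^*>v$. Put $\rho=\Sigma_{SS}^{-1}c$ and define the innovations
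\[
e=y_{te}-\rho^\top y_S\sim N(\tilde x^\top\beta,\tau^2),\qquad
e_F=y_F-\Sigma_{FS}\Sigma_{SS}^{-1}y_S\sim N(\tilde X\beta,\tilde\Sigma).
\]
Each is independent of $y_S$. A vector $a$ is feasible exactly when $a^\top y=\rho^\top y_S+h^\top e_F$ with $\tilde X^\top h=\tilde x$. Let $J=\tilde X^\top\tilde\Sigma^{-1}\tilde X$. If $\tilde x$ is in the range of $J$, then $v^*=v-\tau^2+\tilde x^\top J^+\tilde x$; otherwise $v^*=\infty$. Taking $\omega$ proportional to $J^+\tilde x$ in the first case, and in the kernel of $J$ in the second, we obtain
\[
\tilde x^\top\omega=1,\qquad\kappa:=\omega^\top J\omega<\tau^{-2},\qquad\kappa=0\text{ if }v^*=\infty .
\]
Restrict the model to $\beta=z\omega$, and write $\E_z$ for expectation. Let $T=\omega^\top X_S^\top\Sigma_{SS}^{-1}y_S$ and $j=\Var(T)$. The Fisher information about $z$ is $j+\kappa$ in $y$, and $j+\tau^{-2}$ in $(y_S,y_{te})$.

Suppose that $L$ is correctable. For a Borel set $B$, compare the learners $t_0+(t_1-t_0)1_B$ and $t_0$. This shows that $\psi_B(z)=\E_z[\Delta(y_{te})1_B(y_S)]$ has an unbiased estimator $G_B$. Writing both expectations with likelihood ratios gives
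\begin{align*}
\psi_B(z)&=\exp\big(-(j+\kappa)z^2/2\big)\,\E_0\big[G_B\exp(z\omega^\top X^\top\Sigma^{-1}y)\big]\\
&=\exp\big(-(j+\tau^{-2})z^2/2\big)\,\E_0\big[\Delta(y_{te})1_B\exp(zT+ze/\tau^2)\big].
\end{align*}
Both sides are entire in $z$, so they agree at $z=\ii s$ for real $s$. Hence the functions
\[
m_s(y_S)=\exp\big((\tau^{-2}-\kappa)s^2/2+\ii sT\big)\,\E_0\big[\Delta(y_{te})\exp(\ii se/\tau^2)\,\big|\,y_S\big]
\]
satisfy $\sup_s|\E_0[m_s1_B]|\le\E_0|G_B|$ for every $B$. By Nikodym's theorem, a family of complex measures that is bounded on each set is bounded in total variation (Dunford and Schwartz 1958, IV.9.8). Thus $\sup_s\E_0|m_s|<\infty$.

In (i), take $\Delta(y)=1-2y$. If $v^*=\infty$, then $|m_s|=|1-2\rho^\top y_S-2\ii s|\ge2|s|$, a contradiction. In (ii), conditioning on $y_S$ gives
\[
\big|\E_0[\Delta(y_{te})\exp(\ii sy_{te}/\tau^2)]\big|\le C\exp\big(-(\tau^{-2}-\kappa)s^2/2\big).
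\]
So the product of $\Delta$ with the $N(0,v)$ density has a Fourier transform with Gaussian decay. This product, and hence $\Delta$, agrees almost everywhere with an entire function, again a contradiction.
\end{proof}

The theorem has three consequences.
\begin{itemize}
\item \emph{Discontinuous learners need a condition on the design.} We have $v^*<\infty$ exactly when $d=(\Sigma a)_S$ for some $a\perp X$. With an unrestricted mean, $X=I$, this forces $d=0$. For leave-one-out, $\tilde x^\top$ must be a multiple of the single row $\tilde X$.
\item \emph{Condition (c) has the form of the necessary condition.} Every $d$ has the above representation exactly when $P\Sigma_\theta\xi\ne0$ for all nonzero $\xi$ supported on $S$. Condition (c) imposes this at every real $t\ne0$, rather than only on $\Theta$.
\item \emph{The losses in Theorem \ref{converse}(ii) cannot be added to Theorem \ref{main}.} Take model (\ref{ri}) with an intercept, $c=0$, and every cluster meeting $S$. The entries of a feasible $a$ sum to one, so their sum over some cluster is at least $1/q$. For a training point $l$ in that cluster, $(\Sigma a)_l=0$ gives $|a_l|\ge\sigma_s^2/(q\sigma^2)$. Hence $v^*\ge\sigma_s^4/(q^2\sigma^2)$, which exceeds $v$ for small $\sigma^2$.
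\end{itemize}

The linear correction uses only the first two moments of $y$. The next result, whose argument is of the type used by Hoeffding (1977), shows that this feature cannot extend to general learners.

\begin{proposition}
Let $\Sigma$ be known, let $x_i\ne0$, and let $y_{te}$ be independent of $y_S$. Suppose that $G$ is unbiased for $\E(y_{te}-\hat y)^2$, for every $\beta$ and every finitely supported law of $y$ with mean $X\beta$ and covariance $\Sigma$. Then $\hat y$ is a polynomial of degree at most two.
\end{proposition}
\begin{proof}
Fix $\beta$. The function $h_\beta=G-(x_i^\top\beta-\hat y)^2-v$ has mean zero under all these laws. Let $\mu$ be a finitely supported signed measure that annihilates the polynomials of degree at most two. Some admissible law charges every point in the support of $\mu$: give those points a small mass, and adjust the moments of the remaining mass, which is possible because $\Sigma$ is positive definite. Adding a small multiple of $\mu$ keeps this law admissible, so $\int h_\beta\,d\mu=0$. By linear algebra, $h_\beta$ is a polynomial of degree at most two. So is $h_\beta-h_0=2(x_i^\top\beta)\hat y-(x_i^\top\beta)^2$, and we may choose $x_i^\top\beta\neq0$.
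\end{proof}

\subsection{Comparison with Other Methods}
The parametric bootstrap of Yuval and Rosset (2025) evaluates the bias at estimated parameters. It also applies to non-normal responses and nonlinear means, but it is not exactly unbiased.

The coupled bootstrap (Oliveira et al.\ 2024), its extension to correlated data (Fry and Taylor 2023), and antithetic CV (Liu et al.\ 2024) perturb the responses with noise matched to the covariance. In general their bias vanishes only in the limit of zero noise. For learners with jumps, the variance bound of Chattopadhyay et al.\ (2026) diverges in this limit unless the jumps are known. Splitting one normal vector into independent parts is impossible when its covariance is arbitrary and unknown (Dharamshi et al.\ 2024). Theorem \ref{main} does not need such a split.

Stein's identity has been used in mixed models to derive the conditional AIC (Liang et al.\ 2008; Greven and Kneib 2010). There the future data share all the random effects, so only the error variance enters the penalty. When a single variance has an independent $\chi^2$ estimate, products like those in Theorem \ref{mult} are handled by the identity of Efron and Morris (1976). Unbalanced designs generally have no such estimate for each parameter. The standard estimators of prediction error in those designs are unbiased to second order, for specific predictors (Prasad and Rao 1990; Das et al.\ 2004).

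\section{AN EXPLICIT ESTIMATOR FOR CLUSTERED DATA}\label{explicit}
Theorem \ref{main} defines its correction through the Riesz representation theorem. In model (\ref{ri}), with squared loss and new random effects at prediction time, a correction can be written down directly.

Fix a fold $F$. Let $Z$ be the matrix of cluster indicators and let $D=[X,Z]$. Assume that every cluster meets both $S$ and $F$, and that
\begin{equation}\label{design}
\rank D_F=\rank D,\qquad\nu=|F|-\rank D_F\ge5,\qquad q>2p .
\end{equation}
The cluster sizes may differ. We use the following notation.
\begin{itemize}
\item $\RSS$ is the residual sum of squares of $y_F$ on $D_F$, and $\Pi$ is the hat matrix of $X_F$.
\item $\Lambda=D_SD_F^+$. By (\ref{design}), $\Lambda D_F=D_S$.
\item $\bar y_S,\bar y_F\in\R^q$ are the cluster means in the two parts of the sample.
\item $\Gamma$ is the orthogonal projection in $\R^q$ onto the complement of the cluster means of the columns of $X_S$ and of $X_F$. Its rank is $m\ge q-2p$. We put $z=\Gamma\bar y_S$.
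\end{itemize}
Draw $U$ uniformly on $(0,1)$, independently of the data, and define
\begin{align*}
\tilde y_S&=y_S-(1-U^{1/m})Z_Sz,\\
\hat g&=\frac{z^\top\bar y_F}{m}\cdot\frac{\nu-2}{\RSS}\,(y_S-\Lambda y_F)+\frac1m\Lambda Z_F(Z_F^\top Z_F)^{-1}z .
\end{align*}
Thus $\tilde y_S$ is the training response with its between-cluster contrasts shrunk by a relative amount of order $1/m$. Let $\hat y(\cdot)$ denote the vector of predictions on $F$. The estimator is
\[
\widehat{\Err}_F=\frac1{|F|}\Big[\,|y_F-\hat y(y_S)|^2+2\hat y(y_S)^\top(I-\Pi)y_F+2\hat y(\tilde y_S)^\top\Pi Z_FZ_S^\top\hat g\,\Big].
\]
It calls the learner twice. We compare it with the error of the fitted model,
\[
\Err_F(y_S)=\frac1{|F|}\sum_{i\in F}\E\big[(y_{te,i}-\hat y_i)^2\,\big|\,y_S\big]=\frac{|X_F\beta-\hat y(y_S)|^2}{|F|}+\sigma_s^2+\sigma^2 .
\]

\begin{theorem}\label{formula}
For every measurable learner of at most exponential growth, and for all $(\beta,\sigma_s^2,\sigma^2)$,
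\[
\E\,\widehat{\Err}_F=\E\,\Err_F(y_S).
\]
In particular, $\sum_F(|F|/n)\widehat{\Err}_F$ is unbiased for $\Err$ if all folds satisfy the assumptions. If, in addition, the cluster sizes, $\|\Lambda\|$, $|x_i^\top\beta|$ and $|\hat y_i|$ are at most $C_0$, then
\[
\E\big(\widehat{\Err}_F-\Err_F(y_S)\big)^2\le C\,\frac{p}{|F|},
\]
where $C$ depends only on $C_0$, $\sigma_s^2$ and $\sigma^2$.
\end{theorem}
\begin{proof}
We first show that, for every fixed $u$ and every measurable $f$ of at most exponential growth,
\begin{equation}\label{claim}
\E\big[u^\top\hat g\;f(\tilde y_S)\big]=\sigma_s^2\,\E\,\partial_uf .
\end{equation}
Write $\Gamma=\sum_{j=1}^m\gamma_j\gamma_j^\top$ with orthonormal $\gamma_j$, and put
\[
A_j=\gamma_j^\top\bar y_F,\qquad z_j=\gamma_j^\top\bar y_S,\qquad h_j=Z_S\gamma_j,\qquad B=u^\top(y_S-\Lambda y_F)=u^\top(\epsilon_S-\Lambda\epsilon_F).
\]
The variables $A_j$, $z_j$ and $B$ are centered, with
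\[
\Cov(y_S,A_j)=\sigma_s^2h_j,\qquad\Cov(y_S,B)=\sigma^2u,\qquad\E A_jB=-\sigma^2u^\top\Lambda Z_F(Z_F^\top Z_F)^{-1}\gamma_j .
\]
The triple $(y_S,\bar y_F,\Lambda y_F)$ involves $\epsilon_F$ only through its projection on the columns of $D_F$. It is therefore independent of $\RSS\sim\sigma^2\chi^2_\nu$. Define
\[
H_j(y_S)=z_j\int_0^1t^{m-1}f\big(y_S-(1-t)Z_Sz\big)\,dt .
\]
Averaging over $\RSS$ and $U$, and then using (\ref{stein}), shows that the left side of (\ref{claim}) equals
\[
\sigma^{-2}\sum_j\E\big[(A_jB-\E A_jB)H_j\big]=\sigma_s^2\,\E\,\partial_u\sum_j\partial_{h_j}H_j .
\]
We have $Z_Sz=\sum_jz_jh_j$ and $\partial_{h_j}z_l=1_{[j=l]}$. For smooth $f$, the computation in the Poincar\'e lemma gives
\[
\sum_j\partial_{h_j}H_j=\int_0^1\frac{d}{dt}\Big[t^mf\big(y_S-(1-t)Z_Sz\big)\Big]dt=f .
\]
For general $f$, the mollifications of $f$ are locally uniformly bounded and converge to $f$ almost everywhere. The linear map $y_S\mapsto y_S-(1-t)Z_Sz$ is invertible for $t>0$. By dominated convergence, the identity then holds for $f$ in the sense of distributions. This proves (\ref{claim}).

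Now let $e=y_F-X_F\beta$, and let $u_i$ be column $i$ of $Z_SZ_F^\top\Pi$. Since $(I-\Pi)y_F=(I-\Pi)e$, expanding the square gives
\begin{align*}
|F|\big(\widehat{\Err}_F-\Err_F(y_S)\big)={}&\big(|e|^2-\E|e|^2\big)+2e^\top X_F\beta\\
&-2\hat y(y_S)^\top\Pi e+2\sum_{i\in F}u_i^\top\hat g\;\hat y_i(\tilde y_S).
\end{align*}
The first two terms are centered. Since $\Cov(y_S,(\Pi e)_i)=\sigma_s^2u_i$, the expectations of the last two cancel by (\ref{stein}) and (\ref{claim}). This proves unbiasedness.

For the error bound, note that $\|\Cov(e)\|\le\sigma^2+C_0\sigma_s^2$. So the first two terms have second moments at most $C|F|$. By Cauchy--Schwarz, the third has second moment at most $4C_0^2|F|\,\E|\Pi e|^2\le Cp|F|$.

For the fourth term we use the following bounds:
\begin{itemize}
\item $\E[(\nu-2)^2/\RSS^2]=\sigma^{-4}(\nu-2)/(\nu-4)\le3\sigma^{-4}$;
\item $\Var(A_j)$ and $\|\Cov(z)\|$ are at most $\sigma_s^2+\sigma^2$;
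\item $\Var(B)\le\sigma^2(1+C_0^2)|u|^2$ and $\|Z_F(Z_F^\top Z_F)^{-1}\|\le1$.
\end{itemize}
Since $z^\top\bar y_F/m$ is the average of the products $A_jz_j$, H\"older's inequality gives $\E(u^\top\hat g)^2\le C|u|^2$. Also $\sum_i|u_i|^2\le\|Z_SZ_F^\top\|^2\rank\Pi\le C_0^2p$. By Cauchy--Schwarz, the fourth term has second moment at most $Cp|F|$.
\end{proof}

No stability of the learner is required. The bound on $\|\Lambda\|$ says that $D_S^\top D_S\preceq C_0^2D_F^\top D_F$; if all $K$ folds have the same design, then $\|\Lambda\|^2=K-1$. For fixed $p$ and a fixed number of equal folds, the error is of order $n^{-1/2}$.

\section{Conclusion and Discussion}
In Gaussian mixed models, exact correction of CV needs neither a linear predictor nor known variance parameters. Under (C2), unknown variance parameters require no more smoothness than the single derivative already present in formula (\ref{bias}). With suitable folds, no smoothness is required at all.

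These results assume normal responses and a linear mean, which the linear correction does not. Section \ref{limits} shows that neither assumption can simply be dropped.

Two questions remain open. For discontinuous learners and unknown $\theta$, our sufficient conditions (c) and (d) are stronger than the necessary condition that $v^*<\infty$ throughout $\Theta$, and we do not know the exact criterion. Outside the setting of Section \ref{explicit}, we prove that the correction has finite variance, but we give no rate and no efficient algorithm.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt
Chattopadhyay, S., Liu, S., and Panigrahi, S. (2026), ``On the optimality of antithetic randomization for cross-validation,'' arXiv:2608.08089.

Das, K., Jiang, J., and Rao, J. N. K. (2004), ``Mean squared error of empirical predictor,'' \emph{Ann. Statist.}, 32, 818--840.

Dharamshi, A., Neufeld, A., Gao, L. L., Bien, J., and Witten, D. (2024), ``Decomposing Gaussians with unknown covariance,'' arXiv:2409.11497.

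Dunford, N., and Schwartz, J. T. (1958), \emph{Linear Operators, Part I}, Interscience.

Efron, B., and Morris, C. (1976), ``Families of minimax estimators of the mean of a multivariate normal distribution,'' \emph{Ann. Statist.}, 4, 11--21.

Fry, K., and Taylor, J. E. (2023), ``Unbiased estimation of structured prediction error,'' arXiv:2310.10740.

Greven, S., and Kneib, T. (2010), ``On the behaviour of marginal and conditional AIC in linear mixed models,'' \emph{Biometrika}, 97, 773--789.

Hansen, O. H., and Torgersen, E. N. (1974), ``Comparison of linear normal experiments,'' \emph{Ann. Statist.}, 2, 367--373.

Hoeffding, W. (1977), ``Some incomplete and boundedly complete families of distributions,'' \emph{Ann. Statist.}, 5, 278--291.

H\"ormander, L. (1983), \emph{The Analysis of Linear Partial Differential Operators I, II}, Springer.

Liang, H., Wu, H., and Zou, G. (2008), ``A note on conditional AIC for linear mixed-effects models,'' \emph{Biometrika}, 95, 773--778.

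Liu, S., Panigrahi, S., and Soloff, J. A. (2024), ``Cross-validation with antithetic Gaussian randomization,'' arXiv:2412.14423.

Oliveira, N. L., Lei, J., and Tibshirani, R. J. (2024), ``Unbiased risk estimation in the normal means problem via coupled bootstrap techniques,'' \emph{Electron. J. Statist.}, 18.

Prasad, N. G. N., and Rao, J. N. K. (1990), ``The estimation of the mean squared error of small-area estimators,'' \emph{J. Amer. Statist. Assoc.}, 85, 163--171.

Rabinowicz, A., and Rosset, S. (2022), ``Cross-validation for correlated data,'' \emph{J. Amer. Statist. Assoc.}, 117, 718--731; arXiv:1904.02438.

Rudelson, M., and Vershynin, R. (2009), ``Smallest singular value of a random rectangular matrix,'' \emph{Comm. Pure Appl. Math.}, 62, 1707--1739.

Stein, C. M. (1981), ``Estimation of the mean of a multivariate normal distribution,'' \emph{Ann. Statist.}, 9, 1135--1151.

Wijsman, R. A. (1958), ``Incomplete sufficient statistics and similar tests,'' \emph{Ann. Math. Statist.}, 29, 1028--1045.

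Yuval, O., and Rosset, S. (2025), ``Cross validation for correlated data in regression and classification models, with applications to deep learning,'' arXiv:2502.14808.
\endgroup

\end{document}
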